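\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sh}{\mathsf{sh}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}

\title{A Short Proof of Hadwiger's Covering Conjecture\\ in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aiger, Har-Peled, and \v{Z}u\v{z}i\'c recently showed that eight smaller
positive homothets suffice to cover any convex body $K\subset\R^3$. We give a
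shorter and more elementary proof. It needs neither John's theorem nor the
Ewald--Larman--Rogers theorem, has no equality case, and uses a single
approximating polytope in place of a limit of curves. It also gives one explicit
homothety ratio $\lambda<1$ that works for every $K$.
\end{abstract}

\section{Introduction}

By a \emph{convex body} we mean a compact convex subset of $\R^d$ with interior
points. The \emph{covering number} $c(K)$ of a convex body $K$ is the least number
of sets $\lambda K+v$, with $0<\lambda<1$ and $v\in\R^d$, whose union contains
$K$. The conjecture of Hadwiger~\cite{Had57} and of Gohberg and
Markus~\cite{GM60} states that $c(K)\le 2^d$, the value for the cube. By a result
of Boltyanski~\cite{Bol60}, it can also be read as a question about illuminating
$\partial K$ by parallel light.

\paragraph{Background.}
The case $d=2$ is due to Levi~\cite{Lev55}. In high dimensions,
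Gorodzha~\cite{Gor26} recently came within a factor $O(d\log d)$ of the
conjectured bound. For the older literature see Bezdek and Khan~\cite{BK18}.

For $d=3$, Lassak~\cite{Las84} settled the centrally symmetric case, and the
general bound was lowered to $16$ by Papadoperakis~\cite{Pap99} and to $14$ by
Prymak~\cite{Pry23}. Aiger, Har-Peled, and \v{Z}u\v{z}i\'c~\cite{AHZ26} then
proved $c(K)\le8$. They spend two homothets on the two sides of a shadow
boundary, and six on the shadow boundary itself, which is short for a suitable
random direction. To carry this out, they put $\frac12(K-K)$ in John's
position~\cite{Joh48}, use the mean-width inequality for that position together
with its equality case~\cite{SS95,Bar98}, and treat parallelepipeds separately.
They then pass from polytopes to $K$ through a limit of shadow boundaries. This
last step rests on the theorem of Ewald, Larman, and Rogers~\cite{ELR70} on the
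directions of segments in $\partial K$.

\paragraph{Our result.}
We give a simpler proof of their theorem, with a ratio that does not depend on
the body.

\begin{theorem}\label{thm:main}
Let $\lambda=1-10^{-60}$. For every convex body $K\subset\R^3$ there are
$v_1,\dots,v_8\in\R^3$ with
\[
  K\subseteq\bigcup_{i=1}^8(\lambda K+v_i).
\]
Hence $c(K)\le 8$.
\end{theorem}

\paragraph{Proof overview.}
We keep the $2+6$ scheme of~\cite{AHZ26} and their computation of the mean length
of a polyhedral shadow boundary (Lemma~\ref{lem:mean}). The rest of their
argument is replaced by two ideas.

The first is to put $K$ itself in a position of minimal mean width. The
first-order condition for this position is known from Giannopoulos and
Milman~\cite{GM00}. We observe that it gives a formula for a translation that
moves any set of less than one third of the mean width of $K$ into a smaller
homothet of $K$ (Lemma~\ref{lem:position}). This takes over the roles of the
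difference body, of John's theorem, and of the covering lemma for short curves
in~\cite{AHZ26} (see also Akopyan, Karasev, and Petrov~\cite[Lemma~3.8]{AKP}). A
closed curve has to bend, so mean width leaves a fixed amount of room to spare on
six arcs, even for the cube (Lemma~\ref{lem:six}). No equality case arises.

The second is never to look at a shadow boundary of $K$. We cut $K$ into a fixed
number of small pieces, and only then choose a very close polytope $P\supseteq K$
and a short random vector $z$. Each piece either lies near the shadow boundary of
$P$, or stays inside $P$ when shifted by $z$ or by $-z$ (Lemma~\ref{lem:slide}).
A randomly shifted piece is very unlikely to fit into $P$ without also fitting
into $\lambda K$ (Lemma~\ref{lem:rare}), and a union bound finishes the proof.
Segments in $\partial K$ play no role.

\paragraph{AI disclosure.}
The argument and the text were produced by an AI system. They have not been
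checked in a proof assistant.

\paragraph{Organization.}
Section~\ref{sec:prelim} lists the textbook facts that we use.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} from these facts alone, and
Section~\ref{sec:remarks} closes with a few remarks.

\section{Preliminaries}\label{sec:prelim}

Let $|\cdot|$ be the Euclidean norm of $\R^3$, $B$ the closed unit ball, and
$\pi_z$ the orthogonal projection along a vector $z\ne0$. The letter $u$ denotes
a uniformly random unit vector. For every $x\in\R^3$,
\begin{equation}\label{eq:avg}
  \E\,\ip{x}{u}=0 \qquad\text{and}\qquad \E\,|\ip{x}{u}|=|x|/2.
\end{equation}

\begin{definition}
The \emph{support function} of a nonempty compact set $S\subset\R^3$ is
$h_S(y)=\max_{x\in S}\ip{x}{y}$. We write
\[
  m(S)=\E\,h_S(u)=\E\,h_S(-u),
\]
which is half the mean width of $S$.
\end{definition}

The functional $m$ is monotone and translation invariant. For $t\ge0$ it
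satisfies $m(tS)=t\,m(S)$ and $m(S+tB)=m(S)+t$. By~\eqref{eq:avg}, a segment of
length $\ell$ has $m=\ell/4$. The next three facts can be found
in~\cite{Sch14}.

\begin{fact}\label{fact:grad}
The support function of a convex body $K$ is Lipschitz, and it is differentiable
at almost every unit vector $u$. At such $u$, the gradient $X(u)=\nabla h_K(u)$
lies in $K$ and satisfies $\ip{X(u)}{u}=h_K(u)$.
\end{fact}

\begin{fact}\label{fact:polytope}
If $0$ is an interior point of a convex body $K$ and $\eps>0$, then some convex
polytope $P$ satisfies $K\subseteq P\subseteq(1+\eps)K$.
\end{fact}

\begin{fact}[Cauchy's formula]\label{fact:cauchy}
The perimeter of a planar convex body is $2\pi$ times the average of its support
function over the unit circle. Averaging over all great circles, it follows that
for a convex body $P\subset\R^3$ the expected perimeter of $\pi_u(P)$ is
$2\pi\,m(P)$.
\end{fact}

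\begin{definition}\label{def:shadow}
Let $P=\{x:\ip{a_i}{x}\le1\text{ for all }i\}$ be a convex polytope with $0$ in
its interior, written with one inequality per facet. A vector $z$ is
\emph{generic} if $\ip{a_i}{z}\ne0$ for all $i$; almost every $z$ is generic. The
$i$th facet is then a \emph{front} facet if $\ip{a_i}{z}>0$, and a \emph{back}
facet otherwise. The \emph{shadow boundary} $\sh(P,z)$ is the set of points that
lie on both a front facet and a back facet.
\end{definition}

Equivalently, $x\in\sh(P,z)$ if the line $x+\R z$ meets $P$ only in $x$. Since
$\partial P$ contains no segment parallel to a generic $z$, these are exactly the
lines over the boundary of the polygon $\pi_z(P)$. Thus $\sh(P,z)$ is a closed
polygon that projects bijectively onto that boundary. It consists of the edges
shared by a front facet and a back facet.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

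We fix three constants,
\[
  \delta=10^{-5},\qquad \rho=10^{-7},\qquad \eps=10^{-60}.
\]
All that matters is that each is small enough in terms of the preceding ones.

\subsection{Covering a set of small mean width}

\begin{lemma}\label{lem:position}
Every convex body in $\R^3$ has an invertible affine image $K$ such that
\begin{enumerate}
\item[(i)] every nonempty compact set $S\subset\R^3$ lies in a translate of
  $m(S)K$, and
\item[(ii)] $m(K)=3$ and $B\subseteq K\subseteq12B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_0$ be the given body, and suppose it contains a ball of radius $r$. For an
invertible matrix $T$ put $F(T)=m(TK_0)-\log|\det T|$. The body $TK_0$ contains a
segment of length $2r\|T\|$, so $F(T)\ge r\|T\|/2-3\log\|T\|$. Hence on a
sublevel set of $F$ the operator norm $\|T\|$ is bounded above, and $|\det T|$ is
bounded away from $0$. So $F$ attains its minimum at some $T$. Let $K=TK_0$.

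For any $3\times3$ matrix $M$, the support function of $(I+tM^\top)K$ at $u$ is
$h_K(u+tMu)$. Therefore
\[
  t\mapsto \E\,h_K(u+tMu)-\log\det(I+tM)
\]
has a local minimum at $t=0$. By Fact~\ref{fact:grad} we may differentiate under
the expectation, and we get $\E\,\ip{X(u)}{Mu}=\tr M$. The choice $M=I$ gives
$m(K)=3$. The choices $M=xy^\top$, with $x$ arbitrary, give
\begin{equation}\label{eq:identity}
  \E\bigl[\ip{y}{u}\,X(u)\bigr]=y\qquad\text{for all }y\in\R^3.
\end{equation}

Given $S$, put $v=\E[h_S(-u)X(u)]$. For $y\in S$, identity~\eqref{eq:identity}
yields
\[
  y+v=\E\bigl[\bigl(\ip{y}{u}+h_S(-u)\bigr)X(u)\bigr].
\]
The weight $\ip{y}{u}+h_S(-u)$ is nonnegative and has expectation $m(S)$, and
$X(u)\in K$. By convexity, $y+v\in m(S)K$. This proves (i).

Taking $S=B$ shows that $K$ contains a unit ball, and we translate $K$ so that
$B\subseteq K$. Every $x\in K$ then has $|x|/4=m([0,x])\le m(K)=3$.
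\end{proof}

An invertible affine map takes a covering by translates of $\lambda K$ to a
covering of the same kind. So from now on $K$ is a body as in
Lemma~\ref{lem:position}.

\subsection{Covering a closed polygon by six homothets}

\begin{lemma}\label{lem:six}
If $\Gamma$ is a closed polygon of length at most $24(1+\delta)$, then
$\Gamma+\delta B$ is covered by six translates of $(1-\delta)K$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a polygonal arc of length $\ell$ whose endpoints are at distance
$d$, and close it up by its chord. Along the resulting loop, $\ip{\cdot}{u}$
travels from its minimum to its maximum and back. Hence
$2(h_\alpha(u)+h_\alpha(-u))\le\sum_e|\ip{e}{u}|$, where $e$ runs over the edge
vectors of the loop. Taking expectations and using~\eqref{eq:avg} gives
\begin{equation}\label{eq:arc}
  m(\alpha)\le(\ell+d)/8\le\ell/4 .
\end{equation}

Suppose first that $\Gamma$ has length $24$. Cut it into twelve arcs of length
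$2$, with chord vectors $d_1,\dots,d_{12}$ in cyclic order, numbered so that
$D=|d_1|\le2$ is the largest of their lengths. The chords sum to zero, so some
$d_j$ has $\ip{d_j}{d_1}\le0$, and then $|d_j-d_1|\ge D$. It is at most six steps
from $1$ to $j$ around the cycle, so two consecutive chords satisfy
$|d_i-d_{i+1}|\ge D/6$. By the parallelogram law,
\[
  |d_i+d_{i+1}|^2\le4D^2-D^2/36\le16-1/9<3.99^2 .
\]
Thus some arc of length $4$ has a chord shorter than $3.99$. Lengthen this arc by
$0.004$, and cut the rest of $\Gamma$ into five arcs of length $3.9992$.
By~\eqref{eq:arc}, the first arc has $m\le(4.004+3.994)/8<0.9998$, and the other
five have $m\le0.9998$.

By scaling, any $\Gamma$ as in the statement is a union of six arcs $\alpha$ with
$m(\alpha)\le0.9998(1+\delta)$. Each has $m(\alpha+\delta B)=m(\alpha)+\delta<
1-\delta$, so Lemma~\ref{lem:position}(i) applies.
\end{proof}

\subsection{Mean length of a polyhedral shadow boundary}

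The next lemma and the idea of its proof are taken from~\cite{AHZ26}. Such
averages were studied earlier by Steenaerts~\cite{Ste85}.

\begin{lemma}\label{lem:mean}
For $P$ as in Definition~\ref{def:shadow}, $\E\,\len\sh(P,u)=8\,m(P)$.
\end{lemma}

\begin{proof}
Fix an edge $e$, and use spherical coordinates with axis parallel to $e$. The
normals of the two facets at $e$ are orthogonal to the axis, so whether
$e\subseteq\sh(P,u)$ depends only on the longitude of $u$. Projection along $u$
multiplies the length of $e$ by $\sin\psi$, where $\psi$ is the polar angle of
$u$. The angle $\psi$ is independent of the longitude, and
$\E\sin\psi=\frac12\int_0^\pi\sin^2\psi\,d\psi=\frac\pi4$. Summing over the
edges, the expected perimeter of $\pi_u(P)$ is $\frac\pi4\,\E\,\len\sh(P,u)$. By
Fact~\ref{fact:cauchy} it is also $2\pi\,m(P)$.
\end{proof}

\subsection{Shifting small pieces}

We first show that a small piece far from the shadow boundary can be shifted
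within the polytope.

\begin{lemma}\label{lem:slide}
Let $P$ be a convex polytope with $B\subseteq P\subseteq13B$, let $z\in\rho B$ be
generic, and let $A\subseteq P$ have diameter at most $\rho$. If neither $A+z$
nor $A-z$ is contained in $P$, then $A\subseteq\sh(P,z)+\delta B$.
\end{lemma}

\begin{proof}
Let $f_+(x)$ be the maximum of $\ip{a_i}{x}$ over the front facets, and $f_-(x)$
the maximum over the back facets. Then
\[
  P=\{f_+\le1,\ f_-\le1\}\qquad\text{and}\qquad \sh(P,z)=\{f_+=f_-=1\}.
\]
Both functions are positively homogeneous. They are $1$-Lipschitz because
$B\subseteq P$ forces $|a_i|\le1$.

Pick $p\in(A+z)\setminus P$ and $q\in(A-z)\setminus P$, so that $|p-q|\le3\rho$.
Adding $z$ decreases $f_-$, and subtracting $z$ decreases $f_+$. Hence
\[
  f_-(p)\le1<f_+(p)\qquad\text{and}\qquad f_+(q)\le1<f_-(q).
\]
So $f_+$ and $f_-$ take a common value $\tau$ at some $y\in[p,q]$. Comparing with
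their values at $p$ gives $|\tau-1|\le3\rho$. The point $y/\tau$ lies on
$\sh(P,z)$, and $|y-y/\tau|=|\tau-1|\,|y/\tau|\le39\rho$. Every point of $A$ is
within $2\rho$ of both $p$ and $q$, hence of $y$. It is therefore within
$41\rho<\delta$ of $\sh(P,z)$.
\end{proof}

Next, few shifts make a piece fit into $(1+\eps)K$ but not into $(1-\eps)K$.

\begin{lemma}\label{lem:rare}
Let $A\subseteq K$ be a nonempty set of diameter at most $\rho$, and let
$C_\pm=\{v:A+v\subseteq(1\pm\eps)K\}$. Then
$\vol(C_+\setminus C_-)\le9\eps\vol(13B)$.
\end{lemma}

\begin{proof}
The sets $C_-\subseteq C_+$ are compact. Fix $a\in A$, and note that
$A-a\subseteq\rho B\subseteq\rho K$. For $v\in C_+$,
\[
  A+(1-3\eps)v-3\eps a\ \subseteq\ (1-3\eps)(A+v)+3\eps(A-a)\ \subseteq\ (1-\eps)K,
\]
since $(1-3\eps)(1+\eps)+3\eps\rho\le1-\eps$. So $C_-$ contains a translate of
$(1-3\eps)C_+$, and $\vol C_-\ge(1-9\eps)\vol C_+$. Finally,
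$a+C_+\subseteq(1+\eps)K\subseteq13B$.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A grid of cubes of side $\rho/2$ cuts $K\subseteq[-12,12]^3$ into
$N\le(48/\rho)^3$ nonempty pieces, each of diameter at most $\rho$. Choose a
polytope $P$ with $K\subseteq P\subseteq(1+\eps)K$. Then
$B\subseteq P\subseteq13B$ and $m(P)\le3(1+\eps)$. Pick $z$ uniformly at random
in $\rho B$. It is almost surely generic. We ask for two further properties:
\begin{enumerate}
\item[(a)] $\sh(P,z)$ has length at most $24(1+\delta)$.
\item[(b)] For every piece $A$ and each $v\in\{z,-z\}$, if $A+v\subseteq(1+\eps)K$
  then $A+v\subseteq(1-\eps)K$.
\end{enumerate}
By Lemma~\ref{lem:mean} and Markov's inequality, (a) fails with probability at
most $(1+\eps)/(1+\delta)<1-\delta/2$. By Lemma~\ref{lem:rare}, (b) fails with
probability at most $2N\cdot9\eps\,(13/\rho)^3<10^{52}\eps<\delta/2$. Hence some
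generic $z\in\rho B$ has both properties.

Let $A$ be a piece. If $A+z$ or $A-z$ lies in $P$, then by (b) the piece lies in
one of the two sets $(1-\eps)K-z$ and $(1-\eps)K+z$. Otherwise
Lemma~\ref{lem:slide} places it in $\sh(P,z)+\delta B$. By (a) and
Lemma~\ref{lem:six}, this last set is covered by six translates of
$(1-\delta)K\subseteq(1-\eps)K$. Thus eight translates of $(1-\eps)K=\lambda K$
cover $K$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The order of the choices is what allows one polytope to suffice. The room
$\delta$ in Lemma~\ref{lem:six} is absolute, and it fixes the number of pieces.
The accuracy $\eps$ of the polytope is chosen afterwards, so the union bound over
the pieces costs almost nothing.

Zong~\cite{Zon10} proposed studying the conjecture through the best ratio that
works for all bodies at once. That some ratio below $1$ works in $\R^3$ also
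follows from~\cite{AHZ26} by compactness, but that route gives no value. We have
not tried to optimize ours.

Like the proof in~\cite{AHZ26}, this one does not decide whether seven homothets
suffice for every body other than a parallelepiped. See Wu~\cite{Wu26} for recent
progress on that question.

\end{document}
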